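\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\un}{\underline}
\newcommand{\EL}{E\Lambda}
\newcommand{\Alg}{\mbox{-}\mathbf{Alg}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defi}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{nota}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\newtheorem{nonex}[thm]{Non-example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\artpart}[2]{%
  \section*{Part #1: #2}%
  \addcontentsline{toc}{section}{Part #1: #2}}

\title{Operads, pseudo-commutativity, and closed structures}
\author{Claude}
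\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Corner and Gurski gave a sufficient condition for the 2-monad of a $\Lambda$-operad in $\Cat$ to be pseudo-commutative. In Part I we classify the pseudo-commutativities on the 2-monad of an arbitrary $\Lambda$-operad. In the presence of a unital product they exist only under a Segal condition, and then correspond to braidings on the category of unary operations. In Part II we show that any biclosed tensor product of algebras, whatever its unit, forces the same Segal condition. It follows that $\Lambda$-monoidal categories have a pseudo-commutative 2-monad, or any biclosed monoidal structure at all, exactly when $\Lambda$ is the wreath product of an abelian group with the symmetric groups. Plain, braided, balanced, and coboundary monoidal categories have neither.
\end{abstract}

\tableofcontents

\section{Introduction}

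Tensor products of abelian groups, of commutative monoids, and of modules over a commutative ring have a common explanation in Kock's theory of commutative monads \cite{kock}. Hyland and Power \cite{HP} carried this theory into dimension two. A \emph{pseudo-commutativity} on a 2-monad $T$ is a coherent family of isomorphisms between the two evident maps
\[
TA\times TB\rightrightarrows T(A\times B).
\]
For finitary $T$ on $\Cat$, it makes the algebras and their pseudomorphisms into a closed monoidal bicategory \cite{HP,bourke}. Permutative categories are the basic example, and pseudo-commutative operads are an ingredient of multiplicative equivariant $K$-theory \cite{GMMO}.

Corner and Gurski \cite{CG} study operads whose equivariance is governed by an \emph{action operad} $\Lambda$, such as the symmetric, braid, or cactus groups. A $\Lambda$-operad $P$ in $\Cat$ has a 2-monad $\un P$, and the algebras for $P=\EL$ are the $\Lambda$-monoidal categories. Their main theorem on pseudo-commutativity \cite[Theorem 17.14]{CG} constructs one on $\un P$ from isomorphisms
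\[
\mu(p;q,\ldots,q)\cdot t_{m,n}\cong\mu(q;p,\ldots,p),
\]
where the $t_{m,n}\in\Lambda(mn)$ are suitable lifts of the matrix transposition permutations. This paper replaces that sufficient condition with a classification, and then determines when $\Lambda$-monoidal categories have a biclosed tensor product of any kind.

\subsection*{What was known?}

The preprint \cite{CG13} asserted that the 2-monad for braided strict monoidal categories has two pseudo-commutativities, and this example has been quoted since, for instance in \cite{manco}. An axiom was missing from \cite{CG13}, as noticed by Guillou, May, Merling, and Osorno \cite{GMMO}. The construction is withdrawn in \cite[Remark 17.22]{CG}, but the assertion itself is not decided there. We show that it is false.

Our arguments belong to the tradition of Eckmann and Hilton \cite{EH}. Joyal and Street \cite[Section 5]{JS} proved that a compatible multiplication on a monoidal category gives a braiding, and on a braided one forces symmetry; this already points to a negative answer for braids. Perutka \cite{perutka} describes pseudo-commutativities of Lawvere 2-theories by systems of interchange cells, and observes that a braiding is such a structure on a delooping. Theorem~\ref{thm:bijection} is an operadic counterpart of that description. The condition in Definition~\ref{Defi:semiadd} is modelled on Segal's \cite{segal}, and links between semiadditivity and tensor products appear in \cite{GGN,berman}.

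In dimension one, Foltz, Lair, and Kelly \cite{FLK} showed that categories such as groups and monoids have no monoidal biclosed structure. Their idea, also used in \cite{BG}, is that tensoring transports the coalgebra structure of a free algebra. Part II starts from this idea, and adds a descent argument for 2-cells that deals with an arbitrary unit object.

\subsection*{Overview and main results}

After fixing notation, Part I classifies pseudo-commutativities.
\begin{itemize}
\item Section~\ref{sec:back-pc} recalls the theory of Hyland, Power, and Bourke.
\item Section~\ref{sec:interchange} proves that, for every $\Lambda$ and every $\Lambda$-operad $P$, pseudo-commutativities on $\un P$ are in bijection with \emph{interchangers} on the symmetrization $Q$ of $P$ (Theorem~\ref{thm:bijection}).
\item Section~\ref{sec:braidings} finds all interchangers when $P$ has a unital product. There are none unless the restriction functors $Q(n)\to Q(1)^n$ are equivalences. In that case they are in bijection with the braidings on $Q(1)$, and the symmetric ones with the symmetries (Theorem~\ref{thm:braidings}).
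\end{itemize}
Part II concerns tensor products that are not assumed to come from a pseudo-commutativity.
\begin{itemize}
\item Section~\ref{sec:back-alg} collects facts about free algebras and bicoproducts.
\item Section~\ref{sec:tensor} treats any 2-monad on $\Cat$ with a unital product. If its algebras have a biclosed tensor product with a unit, then bicoproducts of algebras are products (Theorem~\ref{thm:tensor}). For operads with a unital product we deduce a converse to the theorem of Hyland, Power, and Bourke (Theorem~\ref{thm:converse}).
\item Section~\ref{sec:aop} proves Theorem~\ref{thm:main}: the 2-monad $\un{\EL}$ is pseudo-commutative if and only if $\Lambda$-monoidal categories have a biclosed monoidal structure, if and only if $\Lambda\cong A\wr\Sigma$ for an abelian group $A$. The pseudo-commutativity is then unique and symmetric. These are also the only action operads over which the hypothesis of \cite[Theorem 17.14]{CG} can be met.
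\item Section~\ref{sec:examples} gives examples and non-examples, including an operad whose 2-monad has pseudo-commutativities but no symmetric one.
\end{itemize}

\section{Notation and Conventions}

\begin{conv}[Action operads]\label{conv:aop}
An action operad is a non-symmetric operad $\Lambda$ of sets with a group structure on each $\Lambda(n)$ and an operad map $\pi\colon\Lambda\to\Sigma$ consisting of homomorphisms, such that
\begin{equation}\label{eq:aop}
\mu(g';f'_1,\ldots,f'_n)\,\mu(g;f_1,\ldots,f_n)=\mu(g'g;f'_{g(1)}f_1,\ldots,f'_{g(n)}f_n)
\end{equation}
whenever the arities match. Here $g(i)$ means $\pi(g)(i)$. Write $e_n$ for the identity of $\Lambda(n)$. We use the following facts from \cite[Section 4]{CG}. The operadic unit is $e_1$, and operadic composites of identity elements are identity elements. The groups $\Lambda(1)$ and $\Lambda(0)$ are abelian, with products $\mu(a;b)$ and $\mu(e_2;z,z')$ respectively. The maps $\pi_n$ are all surjective or all trivial.
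\end{conv}

\begin{conv}[$\Lambda$-operads]
A $\Lambda$-operad in $\Cat$ is a non-symmetric operad $P$ with right actions of $\Lambda(n)$ on $P(n)$ that are compatible with composition \cite[Definition 8.1]{CG}. The actions need not be free. Its 2-monad and its symmetrization are given by
\[
\un P(X)=\coprod_n P(n)\otimes_{\Lambda(n)}X^n,\qquad (\pi_!P)(n)=P(n)\otimes_{\Lambda(n)}\Sigma_n ,
\]
where $\otimes_{\Lambda(n)}$ is the coequalizer of the two actions. The 2-monad $\un P$ is finitary, $\pi_!P$ is a symmetric operad, and $\un P\cong\un{\pi_!P}$ as 2-monads. See \cite[Theorem 8.16, Corollary 8.25, Section 13]{CG}; the arguments given there for sets apply in $\Cat$, which is also cartesian closed. The category $\EL(n)$ has object set $\Lambda(n)$ and one morphism between any two objects.
\end{conv}

\begin{conv}[Finite sets as arities]
We index a symmetric operad $Q$ by finite sets, so that $Q(I)$ is functorial in bijections. The composite of $p\in Q(I)$ with $q_i\in Q(J_i)$ is written
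\[
p(q_i)_{i\in I}\in Q\Big(\coprod_i J_i\Big),
\]
or simply $p(q_i)$. The same notation is used for morphisms, an object standing for its identity. Canonical bijections between products and disjoint unions are suppressed. For $p\in Q(I)$ and $q\in Q(J)$ we put $p\circ q=p(q)_{i\in I}$. Both $p\circ q$ and $q\circ p$ are regarded as objects of $Q(I\times J)$, with the first coordinate always labelling the inputs of $p$. The operation $\circ$ makes $Q(1)$ a strict monoidal category.
\end{conv}

\begin{conv}[Composition]
Composition within a category and vertical composition of 2-cells are written with a dot. Composition of 1-cells and whiskering are written by juxtaposition. Sets are discrete categories. A category is \emph{contractible} if it is equivalent to the terminal category.
\end{conv}

\artpart{I}{Pseudo-commutative Operads}

\section{Background: Pseudo-commutative 2-monads}\label{sec:back-pc}

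A 2-monad $(T,\mu,\eta)$ on $\Cat$ has canonical strengths
\[
d\colon A\times TB\to T(A\times B),\qquad d^*\colon TA\times B\to T(A\times B).
\]
They give two 2-natural functors $\Phi=\mu\,(Td)\,d^*$ and $\Psi=\mu\,(Td^*)\,d$ from $TA\times TB$ to $T(A\times B)$.

\begin{Defi}[Pseudo-commutativity, \cite{HP}]
A \emph{pseudo-commutativity} on $T$ is an invertible modification $\gamma\colon\Phi\Rightarrow\Psi$ satisfying the following axioms.
\begin{enumerate}
\item[(S)] The three strength axioms hold:
\begin{gather*}
\gamma_{A\times B,C}(d\times1)=d(1\times\gamma_{B,C}),\qquad
\gamma_{A,B\times C}(1\times d)=\gamma_{A\times B,C}(d^*\times1),\\
\gamma_{A,B\times C}(1\times d^*)=d^*(\gamma_{A,B}\times1).
\end{gather*}
\item[(U)] The 2-cells $\gamma_{A,B}(\eta\times1)$ and $\gamma_{A,B}(1\times\eta)$ are identities.
\item[(M1)] $\gamma_{A,B}(\mu\times1)=\big(\mu\,(Td^*)\,\gamma_{TA,B}\big)\cdot\big(\mu\,(T\gamma_{A,B})\,d^*\big)$.
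\item[(M2)] $\gamma_{A,B}(1\times\mu)=\big(\mu\,(T\gamma_{A,B})\,d\big)\cdot\big(\mu\,(Td)\,\gamma_{A,TB}\big)$.
\end{enumerate}
It is \emph{symmetric} if the symmetry of the cartesian product carries $\gamma_{A,B}$ to $\gamma_{B,A}^{-1}$.
\end{Defi}

\begin{nota}[Algebras]
We write $T\Alg$ for the 2-category of strict $T$-algebras, pseudomorphisms, and algebra 2-cells, and $F=T1$ for the free algebra on one object. A monoidal bicategory is \emph{closed} if every $-\boxtimes Z$ has a right biadjoint, and \emph{biclosed} if every $Z\boxtimes-$ has one too.
\end{nota}

\begin{thm}[{\cite{HP}, \cite[Section 6]{bourke}}]\label{thm:HPB}
If $T$ is a finitary 2-monad on $\Cat$ with a pseudo-commutativity, then $T\Alg$ is a closed monoidal bicategory with unit $F$. If the pseudo-commutativity is symmetric, then this structure is symmetric, and hence biclosed.
\end{thm}

\section{Interchangers}\label{sec:interchange}

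This section identifies the data on an operad that correspond to a pseudo-commutativity. The method is to evaluate $\gamma$ on operations whose inputs are distinct variables.

\begin{Defi}[Interchanger]\label{Defi:interchanger}
An \emph{interchanger} on a symmetric operad $Q$ in $\Cat$ consists of isomorphisms
\[
\lambda_{p,q}\colon p\circ q\to q\circ p\qquad(p\in Q(I),\ q\in Q(J))
\]
in $Q(I\times J)$, for all finite sets $I,J$, including the empty set. They must be natural in $p$ and $q$, be compatible with bijections of $I$ and $J$, and satisfy three axioms.
\begin{enumerate}
\item[(I0)] The morphisms $\lambda_{\id,q}$ and $\lambda_{p,\id}$ are identities.
\item[(I1)] For $p\in Q(I)$, $q_i\in Q(J_i)$, and $r\in Q(K)$, the morphism $\lambda_{p(q_i),r}$ is the composite
\[
p(q_i\circ r)\xrightarrow{\ p(\lambda_{q_i,r})\ }p(r\circ q_i)=(p\circ r)(q_i)_{(i,k)}\xrightarrow{\ \lambda_{p,r}(q_i)\ }(r\circ p)(q_i)_{(i,k)}.
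\]
\item[(I2)] For $p\in Q(I)$, $q\in Q(J)$, and $r_j\in Q(K_j)$, the morphism $\lambda_{p,q(r_j)}$ is the composite
\[
(p\circ q)(r_j)_{(i,j)}\xrightarrow{\ \lambda_{p,q}(r_j)\ }(q\circ p)(r_j)_{(i,j)}=q(p\circ r_j)\xrightarrow{\ q(\lambda_{p,r_j})\ }q(r_j\circ p).
\]
\end{enumerate}
It is \emph{symmetric} if $\lambda_{q,p}=\lambda_{p,q}^{-1}$ for all $p,q$.
\end{Defi}

\begin{rem}[Comparison of definitions]
In positive arities this is the case $\Lambda=\Sigma$ of \cite[Definition 17.12]{CG}, with the transposition permutations absorbed into the identification $I\times J=J\times I$; compare also \cite[Definition 3.10]{GMMO}. Example~\ref{ex:nullary} shows that arity zero cannot be left out.
\end{rem}

An object of $\un Q(A)$ has the form $[p;a]$ with $p\in Q(I)$ and $a\colon I\to A$. When $A$ is a finite set, its \emph{multidegree} records how often each element of $A$ occurs as a value of $a$.

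\begin{lem}\label{lem:multilinear}
For a finite set $I$, the category $\un Q(I)$ is a coproduct of subcategories indexed by multidegrees. The functor $p\mapsto[p;1_I]$ is an isomorphism from $Q(I)$ onto the summand of multidegree $(1,\ldots,1)$.
\end{lem}
\begin{proof}
The orbits of $\Sigma_n$ on $I^n$ are indexed by the multidegrees with sum $n$, and $Q(n)\otimes_{\Sigma_n}-$ preserves coproducts. The orbit of multidegree $(1,\ldots,1)$ is the set of bijections $n\to I$, on which $\Sigma_n$ acts freely and transitively.
\end{proof}

\begin{thm}\label{thm:bijection}
Let $\Lambda$ be an action operad and $P$ a $\Lambda$-operad in $\Cat$. The formula
\begin{equation}\label{eq:gamma}
(\gamma_{A,B})_{[p;a],[q;b]}=[\lambda_{p,q};a\times b]
\end{equation}
defines a bijection between interchangers $\lambda$ on $\pi_!P$ and pseudo-commutativities $\gamma$ on $\un P$. Under it, $\lambda$ is symmetric if and only if $\gamma$ is.
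\end{thm}
\begin{proof}
Put $Q=\pi_!P$ and identify $\un P$ with $T=\un Q$. The strengths send $(x,[q;b])$ to $[q;(x,b_j)_j]$ and $([p;a],y)$ to $[p;(a_i,y)_i]$. Therefore
\[
\Phi([p;a],[q;b])=[p\circ q;a\times b],\qquad \Psi([p;a],[q;b])=[q\circ p;a\times b].
\]

We first set the axioms aside. Given an invertible modification $\gamma\colon\Phi\Rightarrow\Psi$, let $\lambda_{p,q}$ be the component of $\gamma_{I,J}$ at $([p;1_I],[q;1_J])$. By Lemma~\ref{lem:multilinear} it is an isomorphism $p\circ q\to q\circ p$ in $Q(I\times J)$, natural in $p$ and $q$. The modification axiom for the functors $a\colon I\to A$ and $b\colon J\to B$ gives \eqref{eq:gamma}. Taking $a$ and $b$ to be bijections shows that $\lambda$ is compatible with bijections.

Conversely, suppose that isomorphisms $\lambda_{p,q}$ are natural and compatible with bijections. The right side of \eqref{eq:gamma} is then a natural isomorphism between two functors
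\[
Q(n)\times Q(m)\times A^n\times B^m\to T(A\times B),
\]
and it is invariant under $\Sigma_n\times\Sigma_m$. The category $TA\times TB$ is the coproduct of the quotients by these actions, and colimits in $\Cat$ have a 2-dimensional universal property. So \eqref{eq:gamma} defines a natural isomorphism $\gamma_{A,B}$. The formula commutes with functors out of $A$ and $B$, so $\gamma$ is a modification. The two constructions are mutually inverse.

It remains to compare axioms, which can be done on components. In each equation of (S), both sides have component $\lambda_{p,q}$ with the same labels from $A\times B\times C$. Thus (S) always holds. The two 2-cells in (U) have components $\lambda_{\id,q}$ and $\lambda_{p,\id}$, with labels.

For (M1), take the object $\big([p;([q_i;a_i])_i],[r;b]\big)$ of $T^2A\times TB$, and let $a\colon\coprod J_i\to A$ combine the $a_i$. The left side has component $[\lambda_{p(q_i),r};a\times b]$. The two factors on the right side have components
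\[
[\lambda_{p,r}(q_i);a\times b]\qquad\text{and}\qquad[p(\lambda_{q_i,r});a\times b].
\]
For (M2), take $\big([p;a],[q;([r_j;b_j])_j]\big)$. The left side has component $[\lambda_{p,q(r_j)};a\times b]$, and the factors on the right have components $[q(\lambda_{p,r_j});a\times b]$ and $[\lambda_{p,q}(r_j);a\times b]$.

Hence (I0), (I1), (I2) imply (U), (M1), (M2), respectively. The reverse implications follow by taking $a$ and $b$ to be identity functions and applying Lemma~\ref{lem:multilinear}. The symmetry conditions correspond in the same way.
\end{proof}

\section{Unital Products and Braidings}\label{sec:braidings}

We now determine the interchangers on an operad that has a binary operation with a unit. Neither associativity nor any coherence is required of that operation.

\begin{Defi}[Unital product]
A \emph{unital product} in a symmetric operad $Q$ consists of $o\in Q(\emptyset)$ and $\omega\in Q(2)$ such that $\omega(\id,o)\cong\id\cong\omega(o,\id)$. A $\Lambda$-operad has a unital product if its symmetrization does. For example, $\EL$ has one, given by $e_0$ and $e_2$.
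\end{Defi}

\begin{Defi}[Semiadditive operad]\label{Defi:semiadd}
Fix $o\in Q(\emptyset)$. For an object or morphism $p$ of $Q(I)$ and $i\in I$, let $p|_i\in Q(1)$ be the result of inserting $\id$ at the input $i$ and $o$ at all others. We call $Q$ \emph{semiadditive} if, for every finite set $I$, the functor
\[
\rho_I\colon Q(I)\to Q(1)^I,\qquad p\mapsto(p|_i)_{i\in I}
\]
is an equivalence. The case $I=\emptyset$ says that $Q(\emptyset)$ is contractible, so the condition does not depend on $o$.
\end{Defi}

\begin{lem}\label{lem:kappa}
Suppose that $Q(\emptyset)$ is contractible. For $p\in Q(I)$, $q_l\in Q(J_l)$, $i\in I$, and $j\in J_i$, there is an isomorphism
\[
\kappa\colon p(q_l)_{l\in I}\,|_{(i,j)}\to p|_i\circ q_i|_j
\]
with the following properties.
\begin{enumerate}
\item It is natural in $p$ and the $q_l$, and compatible with bijections.
\item It is the identity if $I$ is a singleton or if every $q_l$ is $\id$.
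\item For a composite with three levels, the isomorphisms $(\kappa\circ1)\cdot\kappa$ and $(1\circ\kappa)\cdot\kappa$ from its restriction at $(i,j,k)$ to $p|_i\circ q_i|_j\circ r_{ij}|_k$ are equal.
\end{enumerate}
\end{lem}
\begin{proof}
The source is $p$ with $q_i|_j$ inserted at $i$ and $q_l(o,\ldots,o)$ inserted at each $l\ne i$. The target has $o$ at each $l\ne i$ instead. Define $\kappa$ by inserting the unique isomorphisms $q_l(o,\ldots,o)\to o$. Compatibility with bijections and the second property are immediate.

For morphisms $f\colon p\to p'$ and $g_l\colon q_l\to q'_l$, both paths around the naturality square are $f$ with $g_i|_j$ inserted at $i$ and morphisms of $Q(\emptyset)$ inserted elsewhere. In the third property, both sides are obtained by inserting $q_i$ at the input $i$ of $p$, then $r_{ij}|_k$ at the input $j$ of $q_i$, and morphisms of $Q(\emptyset)$ at the remaining inputs of $p$ and $q_i$. Parallel morphisms of $Q(\emptyset)$ are equal, so both claims follow.
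\end{proof}

\begin{prop}\label{prop:EH}
A symmetric operad with a unital product and an interchanger is semiadditive.
\end{prop}
\begin{proof}
For $z\in Q(\emptyset)$ we have $z\circ o=z$ and $o\circ z=o$. So $\lambda_{z,o}$ is a natural isomorphism from the identity of $Q(\emptyset)$ to a constant functor, and $Q(\emptyset)$ is contractible.

Now let $I$ be non-empty. There is an $\omega_I\in Q(I)$ with $\omega_I|_i\cong\id$ for all $i$: take $\omega_1=\id$ and $\omega_{n+1}=\omega(\omega_n,\id)$, and use Lemma~\ref{lem:kappa} inductively. Define $s\colon Q(1)^I\to Q(I)$ by sending $(u_i)_i$ to $\omega_I(u_i)_i$. The natural isomorphisms
\[
\omega_I(u_i)|_k\cong\omega_I|_k\circ u_k\cong u_k
\]
show that $\rho_Is\cong1$.

For $(i,j)\in I\times I$, let $D_{ij}$ be $\id$ if $i=j$ and $o$ otherwise. Inserting the $D_{ij}$ into $\lambda_{\omega_I,p}$ gives an isomorphism
\[
s\rho_I(p)=\omega_I(p|_i)_i=(\omega_I\circ p)(D_{ij})\longrightarrow(p\circ\omega_I)(D_{ij})=p(\omega_I|_j)_j\cong p
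\]
that is natural in $p\in Q(I)$. Thus $s\rho_I\cong1$ as well.
\end{proof}

\begin{thm}\label{thm:braidings}
Let $P$ be a $\Lambda$-operad in $\Cat$ with a unital product, and let $Q=\pi_!P$.
\begin{enumerate}
\item If $Q$ is not semiadditive, then $\un P$ has no pseudo-commutativity.
\item If $Q$ is semiadditive, then restriction to unary operations is a bijection from pseudo-commutativities on $\un P$ to braidings on $(Q(1),\circ)$. The symmetric pseudo-commutativities correspond to the symmetries.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem~\ref{thm:bijection} we may work with interchangers, and the first claim is Proposition~\ref{prop:EH}. Assume that $Q$ is semiadditive. Each $\rho_I$ is full and faithful, so a morphism between given objects of $Q(I)$ is determined by its restrictions, and these may be prescribed freely. On unary operations, (I1) and (I2) are the braiding axioms
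\[
c_{u\circ v,w}=(c_{u,w}\circ v)\cdot(u\circ c_{v,w}),\qquad c_{u,v\circ w}=(v\circ c_{u,w})\cdot(c_{u,v}\circ w).
\]
So an interchanger does restrict to a braiding.

We first show that this restriction is injective. Fix $i\in I$, and apply (I1) with $q_i=\id$ and $q_l=o$ for $l\ne i$. Each $\lambda_{q_l,r}$ is then an identity or an isomorphism in $Q(\emptyset)$, so it does not depend on $\lambda$. Hence $\lambda_{p|_i,r}$ determines $\lambda_{p,r}(q_l)$, whose restriction at $k$ is $\lambda_{p,r}|_{(i,k)}$. It follows that $\lambda_{p,r}$ is determined by the $\lambda_{u,r}$ with $u$ unary. The same argument with (I2) shows that $\lambda_{u,r}$ is determined by the $\lambda_{u,r|_k}$, which belong to the braiding.

For surjectivity, let $c$ be a braiding. Define $\lambda_{p,q}$ to be the unique isomorphism with
\begin{equation}\label{eq:lambda}
\lambda_{p,q}|_{(i,j)}=\kappa^{-1}\cdot c_{p|_i,\,q|_j}\cdot\kappa\qquad\text{for all }(i,j)\in I\times J.
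\end{equation}
It is natural and compatible with bijections by the first part of Lemma~\ref{lem:kappa}. By the second part it restricts to $c$ and satisfies (I0), since $c_{\id,u}$ and $c_{u,\id}$ are identities.

To check (I1), restrict at an input $(i,j,k)$ and put $u=p|_i$, $v=q_i|_j$, $w=r|_k$. The third part of Lemma~\ref{lem:kappa} identifies the restrictions of the three objects in (I1) with
\[
u\circ v\circ w,\qquad u\circ w\circ v,\qquad w\circ u\circ v,
\]
and allows either bracketing to be used for each identification.
\begin{itemize}
\item Using $(1\circ\kappa)\cdot\kappa$ at both ends, naturality of $\kappa$ and \eqref{eq:lambda} turn $p(\lambda_{q_i,r})$ into $u\circ c_{v,w}$.
\item Using $(\kappa\circ1)\cdot\kappa$ at both ends, they turn $\lambda_{p,r}(q_i)$ into $c_{u,w}\circ v$.
\item Using $(\kappa\circ1)\cdot\kappa$ at the source and $(1\circ\kappa)\cdot\kappa$ at the target, naturality of $c$ and \eqref{eq:lambda} turn $\lambda_{p(q_i),r}$ into $c_{u\circ v,w}$.
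\end{itemize}
So (I1) follows from the first braiding axiom. For (I2), put $u=p|_i$, $v=q|_j$, $w=r_j|_k$. The morphisms $\lambda_{p,q}(r_j)$, $q(\lambda_{p,r_j})$, and $\lambda_{p,q(r_j)}$ become $c_{u,v}\circ w$, $v\circ c_{u,w}$, and $c_{u,v\circ w}$ in the same way, and the second braiding axiom applies.

Finally, \eqref{eq:lambda} shows that $\lambda$ is symmetric exactly when $c$ is a symmetry.
\end{proof}

\artpart{II}{Tensor Products of Algebras}

\section{Background: Free Algebras and Bicoproducts}\label{sec:back-alg}

In this section and the next, $T$ is any 2-monad on $\Cat$ and $\A=T\Alg$. We use three standard facts from \cite{BKP}. Products in $\A$ are computed in $\Cat$. A pseudomorphism is an equivalence in $\A$ if its underlying functor is an equivalence. Restriction along $\eta$ is an equivalence $\A(TS,X)\to\Cat(S,X)$ for every category $S$.

In particular $\A(F,X)\simeq X$, the algebra $O=T\emptyset$ is bi-initial, and $T(S+S')$ is a bicoproduct of $TS$ and $TS'$. We write $\hat x\colon F\to X$ for the strict morphism that picks out $x\in X$.

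\begin{lem}\label{lem:lift}
Let $f,g\colon N\to W$ and $r\colon W\to W'$ be pseudomorphisms, with $r$ faithful, and let $\theta\colon rf\Rightarrow rg$ be an algebra 2-cell. If each component $\theta_x$ is the image under $r$ of a morphism $\alpha_x\colon fx\to gx$, then $\alpha$ is an algebra 2-cell.
\end{lem}
\begin{proof}
Since $r$ is faithful, $\alpha$ is natural. Write $a_N,a_W,a_{W'}$ for the algebra structures and $\bar f\colon a_WTf\Rightarrow fa_N$ for the structure 2-cell of $f$. We need
\[
\bar g\cdot(a_WT\alpha)=(\alpha a_N)\cdot\bar f.
\]
Applying $r$ and precomposing with the invertible 2-cell $\bar r\,Tf$ turns this into $\overline{rg}\cdot(a_{W'}T\theta)=(\theta a_N)\cdot\overline{rf}$, which holds by assumption.
\end{proof}

If $O$ is contractible, then it is both bi-initial and biterminal. We then write $0$ for any 1-cell that factors through $O$ up to isomorphism. Parallel zero 1-cells are isomorphic, and composition with $0$ on either side is a functor isomorphic to a constant one. A bicoproduct $X_1+X_2$ with injections $\iota_l$ then has a \emph{comparison}
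\[
r\colon X_1+X_2\to X_1\times X_2,
\]
determined up to isomorphism by $\pr_kr\iota_k\cong1$ and $\pr_kr\iota_l\cong0$ for $k\ne l$.

\begin{Defi}[Unital product and semiadditivity, 2-monad version]
A \emph{unital product} for $T$ consists of $o\in T\emptyset$ and $\omega\in T\{1,2\}$ such that $\omega(x,o)\cong x\cong\omega(o,x)$ in $F$, where $x$ is the generator. We call $T$ \emph{semiadditive} if $O$ is contractible and the comparison is an equivalence for every binary bicoproduct that exists in $\A$.
\end{Defi}

A unital product in a symmetric operad $Q$ gives one for $\un Q$.

\begin{lem}\label{lem:monad-to-operad}
If the 2-monad $\un Q$ is semiadditive, then so is the symmetric operad $Q$.
\end{lem}
\begin{proof}
Choose $o\in Q(\emptyset)=O$. Let $r_I\colon\un Q(I)\to F^I$ be the strict morphism whose $k$th component sends the generator $k$ to the generator of $F$ and the other generators to $o$. It is an equivalence for $I=\emptyset$. For $I=I'+\{k\}$ it is the comparison $\un Q(I)\to\un Q(I')\times F$ followed by $r_{I'}\times1$, so it is an equivalence by induction. Its source and target are both coproducts indexed by multidegrees, and $r_I$ preserves multidegree. Hence it is an equivalence on each summand. By Lemma~\ref{lem:multilinear}, on the summand of multidegree $(1,\ldots,1)$ it is $\rho_I$.
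\end{proof}

\section{Tensor Products and Semiadditivity}\label{sec:tensor}

This section shows that a tensor product of algebras forces semiadditivity. The proof uses only a small part of a monoidal structure, which we isolate first.

\begin{Defi}[Admissible tensor product]
A pseudofunctor $\boxtimes\colon\A\times\A\to\A$ is an \emph{admissible tensor product} if
\begin{enumerate}
\item[(T1)] there is an algebra $N$ and a pseudonatural equivalence $N\boxtimes-\simeq1_{\A}$;
\item[(T2)] every $-\boxtimes Z$ has a right biadjoint; and
\item[(T3)] $F\boxtimes-$ preserves finite bicoproducts.
\end{enumerate}
\end{Defi}

Every biclosed monoidal structure is admissible. So is every closed monoidal structure with unit $F$, since then $F\boxtimes-\simeq1_{\A}$.

\begin{thm}\label{thm:tensor}
Let $T$ be a 2-monad on $\Cat$ with a unital product. If $T\Alg$ has an admissible tensor product, then $T$ is semiadditive.
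\end{thm}

The proof follows three lemmas, in which these hypotheses are in force. Write $G=F\boxtimes-$. Each object $x\in N$ gives a pseudonatural transformation $\epsilon^x\colon G\Rightarrow1_{\A}$ with components
\[
\epsilon^x_Z\colon F\boxtimes Z\xrightarrow{\ \hat x\boxtimes Z\ }N\boxtimes Z\simeq Z.
\]
The first lemma says that 2-cells can be compared, and lifted, after restricting along these maps.

\begin{lem}\label{lem:descent}
Let $f,g\colon Z\to W$ be 1-cells of $\A$.
\begin{enumerate}
\item If $\alpha,\alpha'\colon f\Rightarrow g$ satisfy $\alpha\epsilon^x_Z=\alpha'\epsilon^x_Z$ for every $x\in N$, then $\alpha=\alpha'$.
\item Let $r\colon W\to W'$ be faithful and let $\theta\colon rf\Rightarrow rg$. Suppose that, for every $x\in N$, we have $\theta\epsilon^x_Z=r\alpha_x$ for some $\alpha_x\colon f\epsilon^x_Z\Rightarrow g\epsilon^x_Z$. Then $\theta=r\alpha$ for some $\alpha\colon f\Rightarrow g$.
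\end{enumerate}
\end{lem}
\begin{proof}
Let $R$ be right biadjoint to $-\boxtimes Z$. We have equivalences
\[
\A(Z,W)\simeq\A(N,RW),\qquad\A(GZ,W)\simeq\A(F,RW)\simeq RW,
\]
pseudonatural in $W$. Under them, precomposition with $\epsilon^x_Z$ corresponds to evaluation at $x$, compatibly with change of $W$. The first claim now says that an algebra 2-cell is determined by its components. For the second, $\A(GZ,r)$ is faithful because $r$ is, and so $Rr$ is faithful. The claim is then Lemma~\ref{lem:lift} for $Rr$.
\end{proof}

\begin{lem}\label{lem:zero}
The category $O$ is contractible.
\end{lem}
\begin{proof}
Each $O\boxtimes Z$ is bi-initial by (T2), and $F\boxtimes O$ is bi-initial by (T3). Choose a 1-cell $u\colon O\boxtimes O\to O$. For any $x\in N$ we then have $\epsilon^x_O\cong u(\hat o\boxtimes O)$, as both have bi-initial source. For $f\colon F\to O$ this gives isomorphisms
\[
f\epsilon^x_F\cong\epsilon^x_O(F\boxtimes f)\cong u(\hat o\boxtimes O)(F\boxtimes f)\cong u(O\boxtimes f)(\hat o\boxtimes F),
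\]
natural in $f$. The last expression factors through the contractible category $\A(O\boxtimes F,O)$. Thus $f\mapsto f\epsilon^x_F$ is isomorphic to a constant functor.

By the first part of Lemma~\ref{lem:descent}, parallel morphisms of $\A(F,O)\simeq O$ are equal, so the 1-cell from $O$ to the terminal algebra is faithful. The second part, applied to this 1-cell, gives a 2-cell $f\Rightarrow g$ for any $f,g\colon F\to O$. Since $O$ contains $o$, it is contractible.
\end{proof}

\begin{lem}\label{lem:convolution}
There are functors $\star\colon\A(GZ,Y)\times\A(GZ,Y)\to\A(GZ,Y)$ and isomorphisms
\[
h(f\star g)\cong hf\star hg,\qquad(f\star g)Gk\cong fGk\star gGk,\qquad f\star0\cong f\cong0\star f,
\]
natural in $f$ and $g$, for all 1-cells $h\colon Y\to Y'$ and $k\colon Z'\to Z$.
\end{lem}
\begin{proof}
Put $F_2=T\{1,2\}$. By (T2), $F_2\boxtimes Z$ is a bicoproduct of two copies of $GZ$. So there is a functor $\langle-,-\rangle\colon\A(GZ,Y)^2\to\A(F_2\boxtimes Z,Y)$ pseudo-inverse to restriction along the injections. Define
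\[
f\star g=\langle f,g\rangle(\hat\omega\boxtimes Z).
\]
Restriction along the injections gives natural isomorphisms $h\langle f,g\rangle\cong\langle hf,hg\rangle$ and $\langle f,g\rangle(F_2\boxtimes k)\cong\langle fGk,gGk\rangle$. These yield the first two isomorphisms, using pseudofunctoriality of $\boxtimes$ for the second.

Let $v\colon F_2\to F$ be the strict morphism sending $1$ to the generator and $2$ to $o$. The restrictions of $v\boxtimes Z$ to the two summands are the identity, up to isomorphism, and a 1-cell factoring through $O\boxtimes Z\simeq O$. Hence $f(v\boxtimes Z)\cong\langle f,0\rangle$, naturally in $f$. Unitality of $\omega$ gives $v\hat\omega\cong1_F$, so $f\star0\cong f$. Exchanging $1$ and $2$ gives $0\star f\cong f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tensor}]
By Lemma~\ref{lem:zero}, it remains to show that a comparison $r\colon W\to W'$, from $W=X_1+X_2$ to $W'=X_1\times X_2$, is an equivalence of categories. It is essentially surjective, because pseudomorphisms preserve $\omega$ and $o$ up to isomorphism:
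\[
r\big(\omega(\iota_1y_1,\iota_2y_2)\big)\cong\big(\omega(y_1,o),\omega(o,y_2)\big)\cong(y_1,y_2).
\]

For each algebra $Z$, define a functor
\[
\sigma_Z\colon\A(GZ,W')\to\A(GZ,W),\qquad\sigma_Z(h)=\iota_1\pr_1h\star\iota_2\pr_2h.
\]
Lemma~\ref{lem:convolution} gives the following isomorphisms.
\begin{enumerate}
\item[(a)] $r\sigma_Z(h)\cong h$, naturally in $h$. Indeed $\pr_1r\sigma_Z(h)\cong\pr_1h\star0\cong\pr_1h$, and likewise for $\pr_2$.
\item[(b)] $\sigma_Z(h)Gk\cong\sigma_{Z'}(hGk)$ for $k\colon Z'\to Z$.
\item[(c)] $\sigma_Z(r\iota_lh)\cong\iota_lh$ for $h\colon GZ\to X_l$.
\end{enumerate}
Fix $x\in N$ and put $s^x=\sigma_{W'}(\epsilon^x_{W'})\colon GW'\to W$. By (b), pseudonaturality of $\epsilon^x$, and (c),
\[
s^x\,Gr\,G\iota_l\cong\sigma_{X_l}\big(\epsilon^x_{W'}G(r\iota_l)\big)\cong\sigma_{X_l}(r\iota_l\epsilon^x_{X_l})\cong\iota_l\epsilon^x_{X_l}\cong\epsilon^x_WG\iota_l
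\]
for $l=1,2$. By (T3) the $G\iota_l$ are the injections of a bicoproduct, so $s^xGr\cong\epsilon^x_W$. Fix such an isomorphism. For $f\colon F\to W$ we obtain
\begin{equation}\label{eq:factor}
f\epsilon^x_F\cong\epsilon^x_WGf\cong s^xG(rf),
\end{equation}
naturally in $f$.

Suppose that $\alpha,\alpha'\colon f\Rightarrow g$ satisfy $r\alpha=r\alpha'$. Then \eqref{eq:factor} gives $\alpha\epsilon^x_F=\alpha'\epsilon^x_F$ for all $x$, so $\alpha=\alpha'$ by Lemma~\ref{lem:descent}. Thus $\A(F,r)$ is faithful, and hence so is $r$.

Finally, let $f,g\colon F\to W$ and $\theta\colon rf\Rightarrow rg$. By \eqref{eq:factor} and (b), both $f\epsilon^x_F$ and $g\epsilon^x_F$ lie in the essential image of $\sigma_F$. By (a), postcomposition with $r$ is surjective on the 2-cells between any two objects of that essential image. So each $\theta\epsilon^x_F$ lifts along $r$, and Lemma~\ref{lem:descent} shows that $\theta$ lifts. Therefore $r$ is full.
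\end{proof}

Together with Part I, this gives a converse to Theorem~\ref{thm:HPB}.

\begin{thm}\label{thm:converse}
Let $P$ be a $\Lambda$-operad in $\Cat$ with a unital product, and let $Q=\pi_!P$. The following are equivalent.
\begin{enumerate}
\item The 2-monad $\un P$ has a pseudo-commutativity.
\item The 2-category $\un P\Alg$ has a closed monoidal bicategory structure with unit $F$.
\item The operad $Q$ is semiadditive and $Q(1)$ admits a braiding.
\end{enumerate}
\end{thm}
\begin{proof}
Theorem~\ref{thm:braidings} shows that (3) implies (1), and Theorem~\ref{thm:HPB} that (1) implies (2). Assume (2). The tensor product is admissible, so $Q$ is semiadditive by Theorem~\ref{thm:tensor} and Lemma~\ref{lem:monad-to-operad}.

The endomorphisms of the unit of a monoidal bicategory form a braided monoidal category under composition \cite{JS,GPS}. Thus $\A(F,F)$ is braided. By Lemma~\ref{lem:multilinear}, $u\mapsto\hat u$ is a full and faithful functor $Q(1)\to\A(F,F)$. It preserves the unit and satisfies $\hat u\hat v=\widehat{v\circ u}$, on morphisms as well as objects. So the reverse of the monoidal category $Q(1)$ inherits a braiding, and therefore $Q(1)$ has one.
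\end{proof}

\begin{rem}[Scope]
For a general $P$ with a unital product, semiadditivity of $\pi_!P$ is necessary for a biclosed structure with arbitrary unit. We do not decide whether it is sufficient. For $P=\EL$ it is, as we show next.
\end{rem}

\section{Action Operads as Wreath Products}\label{sec:aop}

We now specialize to $\Lambda$-monoidal categories, where the conditions above can be solved completely.

\begin{Defi}[Wreath product]\label{Defi:wreath}
Let $A$ be an abelian group. The action operad $A\wr\Sigma$ has $n$th group $A\wr\Sigma_n$, whose elements are pairs $(\sigma;(a_i)_i)\in\Sigma_n\times A^n$. The map $\pi$ is the projection, and multiplication and operadic composition are
\begin{align*}
(\sigma';(a'_i)_i)\,(\sigma;(a_i)_i)&=\big(\sigma'\sigma;(a'_{\sigma(i)}a_i)_i\big),\\
\mu\big((\sigma;(a_i)_i);(\tau_1;(b_{1j})_j),\ldots,(\tau_n;(b_{nj})_j)\big)&=\big(\mu(\sigma;\tau_1,\ldots,\tau_n);(a_ib_{ij})_{(i,j)}\big).
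\end{align*}
\end{Defi}

The operad axioms follow from those of $\Sigma$ and associativity in $A$. The two sides of \eqref{eq:aop} have the same permutation. Their labels at $(i,j)$ are
\[
a'_{\sigma(i)}\,b'_{\sigma(i),\tau_i(j)}\,a_i\,b_{ij}\qquad\text{and}\qquad a'_{\sigma(i)}\,a_i\,b'_{\sigma(i),\tau_i(j)}\,b_{ij},
\]
which agree because $A$ is abelian.

For any action operad $\Lambda$ and $g\in\Lambda(n)$, put $g|_i=\mu(g;e_0,\ldots,e_1,\ldots,e_0)\in\Lambda(1)$, with $e_1$ in position $i$. By \eqref{eq:aop} we have $(g'g)|_i=g'|_{g(i)}\,g|_i$, so there are homomorphisms
\[
\varrho_n\colon\Lambda(n)\to\Lambda(1)\wr\Sigma_n,\qquad g\mapsto\big(\pi(g);(g|_i)_i\big).
\]

\begin{lem}\label{lem:wreath}
The following are equivalent for an action operad $\Lambda$.
\begin{enumerate}
\item There is an isomorphism of action operads $\Lambda\cong A\wr\Sigma$ for some abelian group $A$.
\item Every $\varrho_n$ is bijective.
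\item The operad $Q=\pi_!\EL$ is semiadditive.
\end{enumerate}
\end{lem}
\begin{proof}
For $A\wr\Sigma$ each $\varrho_n$ is the identity, so (1) implies (2). If (2) holds, then $\Lambda(0)$ is trivial. Operadic associativity then gives
\[
\mu(g;f_1,\ldots,f_n)|_{(i,j)}=\mu(g;e_0,\ldots,f_i|_j,\ldots,e_0)=\mu(g|_i;f_i|_j)=g|_i\,f_i|_j.
\]
So $\varrho$ is an isomorphism of action operads, which proves (1).

Lemma~\ref{lem:multilinear} and the description of free algebras in \cite[Proposition 12.20]{CG} identify $Q(I)$ as follows. Its objects are the orderings $(x_1,\ldots,x_n)$ of $I$. A morphism $(x_i)\to(y_i)$ is an element $g\in\Lambda(n)$ with $x_i=y_{g(i)}$ for all $i$. Composition is group multiplication, and operadic composition of morphisms is $\mu$. In particular $Q(1)$ is the group $\Lambda(1)$, viewed as a category with one object, and $\rho_I$ sends $g$ to the family of the $g|_i$. The hom-sets of $Q(I)$ are the fibres of $\pi_n$ over all the elements of $\Sigma_n$. Hence $\rho_I$ is an equivalence exactly when each of these fibres maps bijectively to $\Lambda(1)^n$, that is, when $\varrho_n$ is bijective.
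\end{proof}

Let $\tau_{m,n}\in\Sigma_{mn}$ send the position of $(j,i)$ in the lexicographic order on $m\times n$ to the position of $(i,j)$ in the lexicographic order on $n\times m$. Among the requirements of \cite[Definition 17.12]{CG} are elements $t_{m,n}\in\Lambda(mn)$, for $m,n\ge1$, with
\begin{equation}\label{eq:t}
\pi(t_{m,n})=\tau_{m,n},\qquad\mu(g;h,\ldots,h)\,t_{m,n}=t_{m,n}\,\mu(h;g,\ldots,g)
\end{equation}
for all $g\in\Lambda(n)$ and $h\in\Lambda(m)$. A special case of this equation already determines $\Lambda$.

\begin{prop}\label{prop:t}
Suppose that there are elements $t_{m,n}$, for $m,n\ge1$, satisfying \eqref{eq:t} whenever $h=e_m$ and $\pi(g)=e_n$. Then every $\varrho_n$ is bijective.
\end{prop}
\begin{proof}
By \eqref{eq:aop}, the maps $\partial\colon\Lambda(k)\to\Lambda(0)$ given by $\partial u=\mu(u;e_0,\ldots,e_0)$ are homomorphisms. Let $z\in\Lambda(0)$ and put $g=\mu(e_2;z,e_1)\in\Lambda(1)$, so that $\partial g=z$. By hypothesis $\mu(g;e_2)$ and $\mu(e_2;g,g)$ are conjugate. Their images in the abelian group $\Lambda(0)$ are $z$ and $z^2$. Therefore $\Lambda(0)$ is trivial.

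Since $\tau_{2,2}$ is not the identity, every $\pi_n$ is surjective by Convention~\ref{conv:aop}. Since $\Lambda(0)$ is trivial, $\varrho_n$ sends $\mu(e_n;a_1,\ldots,a_n)$ to $(e_n;(a_i)_i)$ for all $a_i\in\Lambda(1)$. Together these show that $\varrho_n$ is surjective.

For injectivity, let $n\ge1$ and $g\in\ker\varrho_n$. Let $H\le\Lambda(n^2)$ consist of the elements whose permutation fixes every diagonal position $(i,i)$. It contains $t_{n,n}$, $\mu(g;e_n,\ldots,e_n)$, and $\mu(e_n;g,\ldots,g)$. Let $D$ be the list with $e_1$ in the diagonal positions and $e_0$ elsewhere. By \eqref{eq:aop}, $u\mapsto\mu(u;D)$ is a homomorphism $H\to\Lambda(n)$. Operadic associativity gives
\begin{align*}
\mu\big(\mu(g;e_n,\ldots,e_n);D\big)&=\mu(g;e_1,\ldots,e_1)=g,\\
\mu\big(\mu(e_n;g,\ldots,g);D\big)&=\mu(e_n;g|_1,\ldots,g|_n)=e_n.
\end{align*}
By \eqref{eq:t} these two elements are conjugate, so $g=e_n$.
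\end{proof}

\begin{thm}\label{thm:main}
The following are equivalent for an action operad $\Lambda$.
\begin{enumerate}
\item $\Lambda\cong A\wr\Sigma$ for some abelian group $A$.
\item The 2-monad $\un{\EL}$ has a pseudo-commutativity.
\item The 2-category $\un{\EL}\Alg$ of $\Lambda$-monoidal categories and pseudomorphisms has a biclosed monoidal bicategory structure.
\item The 2-category $\un{\EL}\Alg$ has an admissible tensor product.
\item There are elements $t_{m,n}$, for $m,n\ge1$, satisfying \eqref{eq:t}.
\end{enumerate}
When these hold, the pseudo-commutativity is unique, and it is symmetric.
\end{thm}
\begin{proof}
Put $Q=\pi_!\EL$ and assume (1). Then $Q$ is semiadditive by Lemma~\ref{lem:wreath}. The monoidal category $Q(1)$ has one object, and the tensor product of its morphisms is multiplication in the abelian group $A$. The only component of a braiding is $c_{\id,\id}$, which must be the identity, and this choice is a symmetry. By Theorem~\ref{thm:braidings}, $\un{\EL}$ has exactly one pseudo-commutativity, and it is symmetric. This proves (2) and the final sentence, and (3) follows by Theorem~\ref{thm:HPB}.

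Condition (3) implies (4). Condition (4) makes $Q$ semiadditive by Theorem~\ref{thm:tensor} and Lemma~\ref{lem:monad-to-operad}, and (2) does so by Theorem~\ref{thm:braidings}. Thus each implies (1), by Lemma~\ref{lem:wreath}.

Condition (5) implies (1) by Proposition~\ref{prop:t} and Lemma~\ref{lem:wreath}. Conversely, in $A\wr\Sigma$ let $t_{m,n}$ be $\tau_{m,n}$ with trivial labels. For $g=(\sigma;(a_i)_i)$ and $h=(\sigma';(b_j)_j)$, both sides of the second equation in \eqref{eq:t} send the position $(j,i)$ to $(\sigma(i),\sigma'(j))$, with label $a_ib_j$. So (1) implies (5).
\end{proof}

\begin{rem}[Omitting the unit object]
Condition (2) is unchanged if the nullary operations are deleted from $\EL$. An interchanger on $Q$ restricts to one on its positive part. Conversely, given one on the positive part, let $q\in Q(m)$ and $p\in Q(n)$ be the standard orderings. Then $\lambda_{q,p}$ is an element of $\Lambda(mn)$ over $\tau_{m,n}$, and its naturality with respect to automorphisms of $p$ is the hypothesis of Proposition~\ref{prop:t}.
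\end{rem}

\section{Examples}\label{sec:examples}

We finish by applying the results to familiar structures, and by showing how they differ from the criterion in \cite{CG}.

\begin{nonex}[Plain, braided, balanced, and coboundary monoidal categories]
None of the following action operads is a wreath product.
\begin{itemize}
\item The trivial groups are not, because $\pi_2$ is not surjective. The same applies to any operad in the category of groups.
\item The braid groups and ribbon braid groups are not. Their groups in arity two, $\mathbb Z$ and $\mathbb Z^2\rtimes\mathbb Z$, are torsion-free, whereas $A\wr\Sigma_2$ contains an involution.
\item The cactus groups \cite{HK} are not, because $J_1$ is trivial and $J_3\cong C_2*C_2$ is infinite.
\end{itemize}
By Theorem~\ref{thm:main}, the corresponding 2-monads are not pseudo-commutative, and their 2-categories of algebras have no biclosed monoidal structure. The latter property is invariant under biequivalence. By coherence, it therefore also holds for the usual 2-categories of plain, braided, balanced, and coboundary monoidal categories with strong functors.
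\end{nonex}

\begin{example}[Hyperoctahedral groups]
Taking $A=C_2$ in Definition~\ref{Defi:wreath} makes the hyperoctahedral groups an action operad with $\mu(-1;e_n)=-I_n$, and its 2-monad has a unique pseudo-commutativity. This structure is the second candidate rejected in \cite[Non-example 5.6]{CG}. The calculation following Definition~\ref{Defi:wreath} shows that it does satisfy the axioms.
\end{example}

\begin{example}[Pseudo-commutativity without symmetry]
Let $M$ be a strict monoidal category. The categories $M^I$ form a symmetric operad $M^\bullet$, in which the composite of $(u_i)_i$ with the families $(v_{ij})_j$ is $(u_i\otimes v_{ij})_{(i,j)}$. The operad $Q=E\Sigma\times M^\bullet$ has a unital product, is semiadditive, and has $Q(1)=M$. By Theorem~\ref{thm:braidings}, the pseudo-commutativities on $\un Q$ are exactly the braidings on $M$. If $M$ is a non-commutative monoid there are none, so the two conditions in Theorem~\ref{thm:converse}(3) cannot be reduced to semiadditivity alone.

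Now let $M$ be the braid category, which has a braiding. A symmetry would have $c_{1,1}^2=e$ in the torsion-free group $B_2$. Then $c_{1,1}=e$, and the braiding axioms would make every component trivial. Naturality would fail, since $\sigma_1\ne\sigma_2$ in $B_3$. Thus $\un Q$ is pseudo-commutative but has no symmetric pseudo-commutativity.
\end{example}

\begin{example}[The elements $t_{m,n}$ are not necessary]
Regard $E\Sigma$ as a braided operad $P$, with braids acting through their permutations. Then $\pi_!P\cong E\Sigma$, so $\un P$ is pseudo-commutative. By Theorem~\ref{thm:main}, however, the braid groups contain no elements satisfying \eqref{eq:t}. The converse of \cite[Theorem 17.14]{CG} is therefore false.
\end{example}

\begin{example}[Nullary operations are necessary]\label{ex:nullary}
Let $Q$ be the discrete symmetric operad with $Q(0)=\{o,o'\}$, $Q(1)=\{\id\}$, and no other operations. Every condition in Definition~\ref{Defi:interchanger} that involves only positive arities can be met. But there is no morphism $\lambda_{o,o'}\colon o\to o'$, so $\un Q$ is not pseudo-commutative by Theorem~\ref{thm:bijection}. The data in \cite[Definition 17.12]{CG} are indexed by positive integers, and must be extended to arity zero for \cite[Theorem 17.14]{CG} to hold.
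\end{example}

\end{document}
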